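\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\FZ}{\mathcal{FZ}}
\newcommand{\FE}{\mathcal{FE}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Rational cuspidal curves with log del Pezzo models]
{Planar rational cuspidal curves with log del Pezzo models:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

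\begin{abstract}
Let $\bar E\subseteq\P^2$ be a rational cuspidal curve whose complement is of log general type, satisfies the Negativity Conjecture and has no $\C^{**}$-fibration. Palka and Pe{\l}ka classified such curves up to projective equivalence. We give a short proof of their theorem. In place of the almost minimal model program we use one contraction onto a smooth surface, whose centers are double points of the boundary. Adjunction shows that this surface is $\P^2$ or $\F_2$, and the list is then read off from self-intersection numbers.
\end{abstract}
\maketitle

\section{Main result}

\subsection{The classification theorem.}
All varieties are complex. Let $\bar E\subseteq \P^2$ be a rational cuspidal curve, that is, a curve homeomorphic to $\P^1$. Put $S=\P^2\setminus\bar E$ and let $(\tilde X,\tilde D)\to(\P^2,\bar E)$ be the minimal log resolution. The Negativity Conjecture \cite[Conjecture 4.7]{Pal} predicts that
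\begin{equation}\label{eq:neg}
\kappa(K_{\tilde X}+\tfrac12\tilde D)=-\infty .
\end{equation}
The \emph{type} of $\bar E$ is the collection of multiplicity sequences of its cusps, with final $1$'s omitted. For a singular curve it determines the degree and the weighted graph of $\tilde D$. We put $\C^{**}=\C^1\setminus\{0,1\}$, and $(m)_k$ stands for $m$ repeated $k$ times. Our purpose is to reprove the following theorem.

\begin{thm}[{Palka--Pe{\l}ka \cite[Theorem 1.2]{PP2}}]\label{thm:main}
Assume that $S$ is of log general type. Then \eqref{eq:neg} holds if and only if either
\begin{enumerate}
\item $S$ has a $\C^{**}$-fibration, so that the type of $\bar E$ is listed in \cite[Theorem 1.3]{PP1}, or
\item the type of $\bar E$ is listed in Definition \ref{def:types}.
\end{enumerate}
For each of these types there is exactly one curve, up to projective equivalence.
\end{thm}

\begin{dfn}[The seven families]\label{def:types}
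The types in (b) are:
\begin{align*}
\cQ_3&:\ (2,2),\ (2,2),\ (2,2);\\
\cQ_4&:\ (2,2,2),\ (2),\ (2),\ (2);\\
\FZ_2(\gamma)&:\ (2(\gamma-2),(2)_{\gamma-2}),\ ((3)_{\gamma-2}),\ (2), &&\gamma\geq4;\\
\FE(\gamma)&:\ (3(\gamma-3),(3)_{\gamma-3}),\ ((4)_{\gamma-3},2,2),\ (2), &&\gamma\geq5;\\
\cH(\gamma)&:\ (3(\gamma-1),(3)_{\gamma-1}),\ ((4)_{\gamma-1},2,2,2), &&\gamma\geq3;\\
\cI&:\ (6,6,3,3),\ (8,4,4,2,2);\\
\cJ(k)&:\ (2k,2k,2k,(2)_k),\ (2k,(2)_k), &&k\geq2.
\end{align*}
\end{dfn}

\subsection{Discussion of earlier work.}
These curves occur in the work of Namba, Flenner--Zaidenberg, Fenske, Cassou-Nogu\`es--Koras--Russell, Borodzik--\.Zo{\l}\k{a}dek, tom Dieck and Bodn\'ar; see \cite[Section 1]{PP2} for references. The proof of Theorem \ref{thm:main} in \cite{PP2} rests on the theory of almost minimal models from \cite{Pal}. So does Pe{\l}ka's later description of all smooth $\Q$-homology planes satisfying the Negativity Conjecture \cite{Pel}.

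We quote no result from these three papers, but we owe several ideas to them. Applying Mori theory to $K+\frac12D$ after contracting the $(-2)$-twigs is Palka's idea, and the computation in Proposition \ref{prop:model} adapts \cite[Lemma 3.4, Corollary 3.5]{Pal}. From \cite{PP2} come the congruence in Lemma \ref{lem:fiber}, the idea of counting twigs and double points, the degree bounds in Lemma \ref{lem:Z}, the Hurwitz argument for quintics, and the two lines used in Proposition \ref{prop:converse}. The five configurations in Table \ref{tab} were found there, as was the method of recovering the curves from them. The blowups in Lemma \ref{lem:shape} are, after a tangency is resolved, the expansions of tom Dieck and Petrie; see \cite[Section 1]{Pel}.

\subsection{Scheme of the proof.}
We resolve only the cusps of multiplicity at least three. Then we contract as much as possible, requiring that the surface stay smooth and that the centers be at most double points of the boundary. The fibers of any such contraction have an explicit form (Section \ref{sec:adm}). This replaces the inductive construction of almost minimal models.

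On the resulting model the boundary consists of the image $E$ of $\bar E$, some $(-2)$-twigs, and a remainder $R$. The second simplification comes from writing
\[
2K+E+R=(K+E)+(K+R).
\]
The left side is negative on $E$, so one of $E$ and $R$ has arithmetic genus zero. Either alternative leads to a smooth rational curve away from the twigs, which forces the surface to be $\P^2$ or $\F_2$. Consequently we do not need the volume inequality which bounds the boundary in \cite{PP2}, nor the long study of plane images of the contracted curves by which the singularities of the model are controlled there. In Section \ref{sec:exist} we reverse the contraction, and we find both Kodaira--Iitaka dimensions from intersection numbers.

\section{Preliminaries}

\subsection{Log surfaces.}
A chain of smooth rational curves with self-intersection numbers $-a_1,\dots,-a_r$ is written $[a_1,\dots,a_r]$. A chain $T_1+\dots+T_r$ in a reduced divisor $B$ is a \emph{twig} of $B$ if $T_1\cdot(B-T_1)=1$ and $T_i\cdot(B-T_i)=2$ for $i>1$. Twigs are always written starting from the \emph{tip} $T_1$. A \emph{$(-2)$-twig} is a twig $[(2)_r]$ with $r\geq1$. By $\#B$ we denote the number of components of $B$. The \emph{contact} of two smooth branches is their local intersection number. A sequence of blowups \emph{touches} a smooth branch $r$ times if exactly $r$ of its centers lie on proper transforms of that branch.

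Apart from textbook facts on surfaces we use the following.

\begin{thm}[Quoted results]\label{thm:quoted}\
\begin{enumerate}
\item \emph{(Easy addition \cite[Chapter 11]{Iit}.)} A smooth surface having a fibration with general fiber $\P^1$, $\C^1$ or $\C^*$ is not of log general type.
\item \emph{(\cite{MT}.)} A smooth $\Q$-acyclic surface of log general type contains no curve isomorphic to $\C^1$.
\item \emph{(\cite[Theorem 1.1]{Fuj}.)} Let $\Gamma$ be a $\Q$-divisor with coefficients in $[0,1]$ on a normal $\Q$-factorial projective surface $Y$, with $\kappa(K_Y+\Gamma)=-\infty$. Then either $K_Y+\Gamma$ is negative on a curve of negative self-intersection, or it is negative on the fibers of a fibration of $Y$ over a curve, or $\rho(Y)=1$ and $-(K_Y+\Gamma)$ is ample.
\item \emph{(\cite[Theorem 1.3]{PP1}.)} The surface $S$ is $\C^{**}$-fibered and of log general type if and only if $\bar E$ has one of the types $\FZ_1$, $\mathcal A,\dots,\mathcal G$, $\mathcal{OR}_1$, $\mathcal{OR}_2$ defined there. Each is realized by a projectively unique curve.
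\end{enumerate}
\end{thm}

Part (d) is the result to which Theorem \ref{thm:main}(a) refers. It is used only in Section \ref{sec:kappa}.

\begin{lem}[Curves with few punctures]\label{lem:pencil}
Assume that $S$ is of log general type and has no $\C^{**}$-fibration. Let $B$ be a reduced divisor on a smooth projective surface $Z$, with $Z\setminus B$ isomorphic to an open subset of $S$.
\begin{enumerate}
\item Every smooth rational curve on $Z$ not contained in $B$ meets $B$ in at least two points.
\item No pencil on $Z$ with all base points on $B$ has as its general member a smooth rational curve meeting $B$ in at most three points.
\end{enumerate}
\end{lem}
\begin{proof}
The surface $S$ is affine and $\Q$-acyclic, so (a) follows from Theorem \ref{thm:quoted}(b). Given a pencil as in (b), resolve its base points on $S$. This does not change the logarithmic Kodaira dimension. The general fiber is then $\P^1$ with at most three punctures, and with at most two if there was a base point on $S$. By easy addition the pencil is a $\C^{**}$-fibration of $S$; a contradiction.
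\end{proof}

\subsection{A partial resolution.}
Let $q_1,\dots,q_c$ be the cusps of $\bar E$, where $q_1,\dots,q_m$ are those of multiplicity at least three. Let $X\to\P^2$ be the shortest sequence of blowups after which the proper transform $E$ of $\bar E$ is smooth over $q_1,\dots,q_m$. Denote by $Q_j$ the reduced exceptional divisor over $q_j$, $j\leq m$, and put
\[
D=E+Q_1+\dots+Q_m .
\]
Then $\#D=\rho(X)$. The tree $Q_j$ has normal crossings and a unique $(-1)$-curve $C_j$. It meets $E$ in one point, and $\tau_j:=C_j\cdot E\geq2$. As each blowup over $q_j$ is centered on the preceding exceptional curve, a component of $Q_j$ meets at most three others, and $C_j$ meets at most two.

If we blow up a point of multiplicity $\mu$ of a reduced boundary and take the reduced total transform, then $2K+D$ is replaced by its pullback plus $3-\mu$ times the exceptional curve. All blowups in $\tilde X\to X$ have $\mu\leq3$. Hence \eqref{eq:neg} is equivalent to $\kappa(2K_X+D)=-\infty$, and it is unaffected by further blowups on $\tilde D$.

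\begin{lem}[Two twigs at one component]\label{lem:twigs}
Let a component $V$ of $Q_j$ meet two disjoint twigs $T,T'$ of $Q_j$, neither containing $V$ or $C_j$. Then the contraction of $Q_j$ begins by contracting $Q_j-T-V-T'$, after which $V$ is a $(-1)$-curve. If $T'=[(2)_a]$, then $T=[(2)_t,a+2]$ for some $t\geq0$. In particular, $T$ and $T'$ are not both $(-2)$-twigs.
\end{lem}
\begin{proof}
The twigs are unchanged until $V$ is contracted. At that moment $V$ is a $(-1)$-curve meeting at most two other components, so only $T+V+T'$ is left. If $T'=[(2)_a]$, then contracting $V+T'$ lowers the last entry of $T$ by $a+1$. The resulting chain contracts to a smooth point, so it is $[(2)_t,1]$.
\end{proof}

\section{Possible types of cusps}\label{sec:types}

Throughout this section we assume that
\begin{equation}\label{eq:ass}
S\text{ is of log general type, has no $\C^{**}$-fibration, and }\kappa(2K_X+D)=-\infty .
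\end{equation}
We show that the type of $\bar E$ is listed in Definition \ref{def:types}.

\subsection{Admissible contractions.}\label{sec:adm}
Let $f\colon X\to Z$ be a birational morphism onto a smooth projective surface, and put $B=f_*D$. A \emph{center} of $f$ is a point of $Z$ over which $f$ is not an isomorphism.

\begin{dfn}[Admissibility]
The morphism $f$ is \emph{admissible} if, for every center $p$, the multiplicity of $B$ at $p$ is at most $2$ and $f^{-1}(p)$ contains a component of $D$.
\end{dfn}

The identity is admissible. If $f$ is admissible, then its centers lie on $B$, because $D$ is connected. So Lemma \ref{lem:pencil} applies to $(Z,B)$. The bound on multiplicities gives $2K_X+D\geq f^*(2K_Z+B)$, hence $\kappa(2K_Z+B)=-\infty$. A curve which is not contracted will have the same name on $X$ and on $Z$.

\begin{lem}[Fibers over centers]\label{lem:fiber}
Let $f$ be admissible, let $p$ be a center and put $\Phi=f^{-1}(p)$.
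\begin{enumerate}
\item $\Phi$ has exactly one component $A\not\subseteq D$, and $A$ is the only $(-1)$-curve in $\Phi$.
\item $B$ has two smooth branches at $p$. The set $D\cap\Phi$ has two connected components, each meeting $A$ and the proper transform of one branch. The set $B\setminus\{p\}$ is connected.
\item $f$ contracts neither $E$ nor any component of $D$ meeting $E$.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor $D$ is connected and is not contained in $\Phi$. So each connected component of $D\cap\Phi$ (possibly a point) meets the proper transform of a branch of $B$ at $p$, and there are at most two of them. Suppose that $\Phi$ has a component $A\not\subseteq D$. It meets $D$ in at least two points by Lemma \ref{lem:pencil}(a). Since $\Phi$ is a tree, $D\cap\Phi$ has two connected components, $A$ joins them, and $A$ is unique. Thus $B$ has two branches at $p$, necessarily smooth, and a disconnection of $B\setminus\{p\}$ would give one of $D$. So (b) holds whenever $\Phi\not\subseteq D$.

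Suppose that $\Phi$ contains one of the tangent curves $E$, $C_j$. It does not contain the other, whose image is therefore singular at $p$ and is the only branch of $B$ there. Hence $\Phi\subseteq D$. If $C_j\subseteq\Phi$, we get $\Phi=Q_j$, so $B$ has at $p$ the multiplicity of $q_j$, which is too large. If $E\subseteq\Phi$, then $E$ is smooth, and the bound on multiplicity forces $c=1$ and $E\cdot Q_1=\tau_1=2$. So $\Phi=E$ and $E^2=-1$. All multiplicities $\mu_i$ of $\bar E$ at the points blown up by $X\to\P^2$ are then multiples of $\tau_1=2$, and $(\deg\bar E)^2-\sum\mu_i^2=-1$ is impossible modulo $4$.

Thus no $(-1)$-curve of $\Phi$ lies in $D$, which proves (a) and (b). Finally, a component of $Q_j$ meeting $E$ passes through $E\cap C_j$. If it were in $\Phi$, the branches $E$ and $C_j$ would meet the same connected component of $D\cap\Phi$, contrary to (b).
\end{proof}

Let $k=k(p)$ be the contact of the two branches at $p$. By (a), each blowup over $p$ is centered on the preceding exceptional curve, and $A$ is the last exceptional curve. The first $k$ blowups separate the branches and create a chain $[(2)_{k-1},1]$, whose last component $U$ meets both. We have $U\neq A$: for $k=1$ by admissibility, and for $k\geq2$ by (b). Since $A$ lies on the path between the branches, the next blowup is at the intersection of $U$ with one branch, which we call $G^+$, and all later ones are at nodes of the chain from $U$ to $G^+$. Call the other branch $G^-$. Thus, over $p$,
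\begin{equation}\label{eq:touch}
G^-\text{ is touched $k$ times and }G^+\text{ is touched $k+\eps$ times, where }\eps\geq1 .
\end{equation}
Write $\Phi=\Phi^-+A+\Phi^+$, where the \emph{half} $\Phi^\pm\subseteq D$ is attached to $G^\pm$. Then $U\subseteq\Phi^-$, and $\Phi^+$ is zero or a twig of $D$. For $k=1$ the half $\Phi^-$ is a twig too. Define $l\geq0$ by $U^2=-l-2$.

\begin{lem}[Shapes of halves]\label{lem:shape}\
\begin{enumerate}
\item If $A$ meets $U$, then $\Phi^-=[(2)_{k-1},l+2]$, $\Phi^+=[(2)_l]$ and $\eps=1$.
\item If $k\geq2$ and $A$ does not meet $U$, then $\Phi^-$ consists of $U$ and two twigs $[(2)_{k-1}]$, $[(2)_t,k+1]$, where $t\geq0$. Moreover,
\[
\begin{array}{lll}
\Phi^+=[t+2,(2)_{k-2}], & \eps=2 &\text{ if } l=0,\\[2pt]
\Phi^+=[t+2,(2)_{k-2},3,(2)_{l-1}], & \eps=1 &\text{ if } l\geq1.
\end{array}
\]
\item If $k=1$ and $\Phi^-=[(2)_t,l+2]$ with $l\geq1$, then $\Phi^+=[t+2,(2)_{l-1}]$ and $\eps=1$.
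\item If $\Phi^+=0$, then $\Phi^-$ is a $(-2)$-twig. Its length is $\eps$ for $k=1$, and $k$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
The $l+1$ blowups centered on $U$ are consecutive, and they insert the chain $[1,(2)_l]$ between $U$ and $G^+$. If no others follow, we get (a). In (c), $t$ more follow, and they replace the entries $1,2$ by $(2)_t,1,t+2$.

In (b), the curve $U$ meets two twigs of some $Q_j$, so the one between $A$ and $U$ is $[(2)_t,k+1]$ by Lemma \ref{lem:twigs}. Hence the next $k$ blowups are centered on the first curve of $[1,(2)_l]$. For $l\geq1$ they turn this chain into $[k+1,1,(2)_{k-1},3,(2)_{l-1}]$. For $l=0$ they turn it into $[k+1,1,(2)_{k-1}]$ and touch $G^+$ once more. The last $t$ blowups act as in (c).

For $k\geq2$, part (d) follows from (a) and (b). For $k=1$ it holds because all blowups are then centered on $G^+$.
\end{proof}

\subsection{The minimal model.}
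From now on we fix an admissible $f$ with $\rho(Z)$ minimal and, among those, with the least number $n$ of centers. The divisor $B$ is connected and not negative definite, so its maximal $(-2)$-twigs are disjoint. Let $\Delta$ be their sum and let $\alpha\colon Z\to Y$ contract $\Delta$ to Du Val points. Put $B_Y=\alpha_*B$.

\begin{prop}[The model has rank one]\label{prop:model}
We have $\rho(Y)=1$, and $-(2K_Y+B_Y)$ is ample.
\end{prop}
\begin{proof}
Put $B^\circ=B-\Delta$. Then $\alpha^*(2K_Y+B_Y)=2K_Z+B^\circ+\Delta'$, where the $i$-th component of a maximal $(-2)$-twig of length $a$ has coefficient $i/(a+1)$ in $\Delta'$. So $\kappa(2K_Y+B_Y)=-\infty$, and Theorem \ref{thm:quoted}(c) applies to $\Gamma=\frac12B_Y$. A fibration as in that theorem has a rational general fiber meeting $B$ at most three times, contrary to Lemma \ref{lem:pencil}(b). It remains to exclude a curve $L\not\subseteq\Delta$ on $Z$ such that $L+\Delta$ is negative definite and $L\cdot(2K_Z+B^\circ+\Delta')<0$.

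If $L\not\subseteq B$, then $L$ is a $(-1)$-curve with $L\cdot B^\circ\leq1$, and it meets $\Delta$ by Lemma \ref{lem:pencil}(a). If $L\subseteq B$, put $\beta=L\cdot(B^\circ-L)$. We have $\beta\geq1$ because $B\neq L+\Delta$. Adjunction gives
\[
4p_a(L)-L^2+\beta+\tfrac12L\cdot\Delta<4 .
\]
So $L$ is smooth and rational with $L^2\geq-2$. If $L^2=-2$, then $\beta=1$ and $L\cdot\Delta\leq1$, which would put $L$ in $\Delta$. Hence $L^2=-1$ and $\beta\leq2$.

In both cases negative definiteness shows that $L\cdot\Delta\leq1$ and that $L+T=[1,2,\dots,2]$, where $T$ is the connected component of $\Delta$ meeting $L$, or zero. This chain contains a component of $B$ and contracts to a smooth point. The multiplicity of the image of $B$ there is $L\cdot B^\circ+1\leq2$ in the first case and $\beta\leq2$ in the second. Composing with $f$, we contradict the minimality of $\rho(Z)$.
\end{proof}

No center lies on $\Delta$, since removing a center does not disconnect $B$. The curves $E$ and $C_j$ are tangent, so they are not in $\Delta$. Also $E\cdot\Delta=0$, because $D$ has no node on $E$. Write
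\[
B=E+R+\Delta .
\]
Call the nonzero halves and the connected components of $\Delta$ \emph{pieces}. On $X$, each piece meets the rest of $D$ in a single point, which lies on $R$ by Lemma \ref{lem:fiber}(c). Hence the part of $R$ contained in $Q_j$ is connected. It contains $C_j$.

\begin{lem}[Counting components and pieces]\label{lem:count}\
\begin{enumerate}
\item $\#R=n$, and any two components of $E+R$ meet on $Z$.
\item At a center on $E$ we have $G^+=E$ and $\Phi^+=0$, so $\Phi^-$ is a $(-2)$-twig. A component of $R$ passes through at most one such center, and through none if it meets $\Delta$.
\item Let $b$ be the number of connected components of $\Delta$, and $w$ the number of centers with $\Phi^+\neq0$. Then $b\leq w$ and $b+w\leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The morphism $f$ contracts exactly $n$ curves outside $D$, so $\#B=\rho(Z)+n=1+\#\Delta+n$. Any two curves on $Y$ meet, and each singular point of $Y$ lies on only one component of $B_Y$.

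(b) The first assertion follows from Lemmas \ref{lem:fiber}(c) and \ref{lem:shape}(d). The second holds because, by Lemma \ref{lem:twigs}, at most one of the pieces attached to a given component of $R$ is a $(-2)$-twig.

(c) At least $b+n-w$ pieces are $(-2)$-twigs, so $b+n-w\leq\#R=n$. If $R$ has $r$ components in $Q_j$, then at most $(3r-1)-2(r-1)=r+1$ pieces are attached to them. So the total number $b+n+w$ of pieces is at most $n+m$.
\end{proof}

On the Hirzebruch surface $\F_2$ we denote by $F$ the class of a fiber and by $H$ the class of a section with $H^2=2$.

\begin{lem}[Recognizing the surface]\label{lem:Z}\
\begin{enumerate}
\item If $Z$ contains a smooth rational curve $G$ disjoint from $\Delta$, then either $Z=\P^2$, or $Z=\F_2$, $\Delta$ is the negative section and $G\sim H$.
\item If $Z=\P^2$, then $B$ is a quintic with only double points. In particular, on $X$ the curve $E$ meets no components of $D-E$ other than the $C_j$.
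\item If $Z=\F_2$, then $E+R\sim3H+F$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Both $G$ and $K_Z$ are pulled back from $Y$. So $e=G^2>0$, and $-K_Z\equiv(1+2/e)G$ by adjunction. This class cannot have degree $1$ on a curve, so $Z$ has no $(-1)$-curves. As $\rho(Z)=1+\#\Delta$, the surface is $\P^2$ or $\F_2$. In the latter case $G\sim aH$ has genus $(a-1)^2$, so $a=1$.

(b) Proposition \ref{prop:model} gives $\deg B\leq5$. Lemma \ref{lem:pencil}(b), applied to the lines through a point of $B$ of multiplicity $\mu$, gives $\deg B\geq\mu+3$. So $\deg B\geq4$, and $B$ is singular since its components are rational. The claim follows.

(c) We have $(E+R)\cdot\Delta=1$, so $E+R\sim aH+F$. Proposition \ref{prop:model} gives $2a+1<8$, and Lemma \ref{lem:pencil}(b) gives $a+1=F\cdot B\geq4$.
\end{proof}

\subsection{Curves with only double points.}\label{sec:quintics}

\begin{prop}\label{prop:m0}
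If $m=0$, then $\bar E$ is of type $\cQ_3$ or $\cQ_4$.
\end{prop}
\begin{proof}
Here $X=Z=\P^2$, so $\bar E$ is a quintic. Its cusps have multiplicity sequences $(2)_{\delta_j}$, where $\delta_1\geq\delta_2\geq\dots$ and $\sum\delta_j=6$. If $\delta_j\geq2$, then the tangent line $\ell_j$ meets $\bar E$ at $q_j$ with multiplicity $4$, since $5$ is excluded by Lemma \ref{lem:pencil}(a). If $\delta_1\geq4$, the conics through the first four points blown up over $q_1$ form a pencil. Its general member is smooth and meets $\bar E$ at $q_1$ with multiplicity at least $8$, contrary to Lemma \ref{lem:pencil}(b). So $\delta_1\leq3$.

Assume $\delta_2=1$. The projection from $q_1$ has degree $3$ on the normalization of $\bar E$, so it has at most four critical points. These include the other $6-\delta_1$ cusps, and also $q_1$ if $\delta_1\geq2$. Hence $\delta_1=3$ and the type is $\cQ_4$.

Assume $\delta_2\geq2$. Let $\ell$ be the line $q_1q_2$, and identify lines with their equations. The only pole of $\ell_1\ell_2/\ell^2$ on the normalization is a double pole at the third point of $\ell\cap\bar E$. So this function has exactly one other critical point. Each $q_j$ with $j\geq3$ is critical. So is each $q_j$ with $j\leq2$ and $\delta_j=3$, because after two blowups the function is regular at a point where the curve is still singular. This leaves only $(\delta_j)=(2,2,2)$, the type $\cQ_3$.
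\end{proof}

For the rest of Section \ref{sec:types} let $m\geq1$, so that $R\neq0$. Intersection numbers and genera are computed on $Z$ unless stated otherwise. We will repeatedly use \eqref{eq:touch} together with the following remark: \emph{if $C_j$ is smooth on $Z$, then $f$ touches it exactly $C_j^2+1$ times.}

The outcome is recorded in Table \ref{tab}. In each row $R=C_1+C_2$ and there are two centers. The center $p_1$ is a node of $B$. It lies on $E\cap C_1$ in the first three rows and on $C_1\cap C_2$ in the last two. The center $p_2$ lies on $C_1\cap C_2$. In each pair of halves, the first is attached to $C_1$ and the second to $C_2$. The symbol $\langle u;T\rangle$ denotes a half made of $U$, with $U^2=-u$, and the twigs $[2]$ and $T$.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{l|c|c|c|c|c|c}
\text{type}&Z&E,\,C_1,\,C_2&\tau_1,\tau_2&\text{halves over }p_1&k(p_2)&\text{halves over }p_2\\ \hline
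\FZ_2(a+3)&\P^2&3,\,1,\,1&2,3&[(2)_a],\ 0&1&[a+2],\ [(2)_a]\\
\FE(a+4)&\F_2&2H,\,H,\,F&3,2&[(2)_a],\ 0&1&[a+2],\ [(2)_a,3]\\
\cH(a+2)&\P^2&2,\,2,\,1&3,2&[(2)_a],\ 0&2&[a+2],\ \langle2;[(2)_a,3]\rangle\\
\cI&\F_2&H,\,H+F,\,H&3,2&0,\ [2]&2&[2,3],\ \langle3;[3]\rangle\\
\cJ(a+1)&\P^2&1,\,2,\,2&2,2&[(2)_a],\ [a+2]&3&[2,2,a+2],\ [(2)_a]
\end{array}
\]
\caption{The morphism $f$ for $m\geq1$. Here $a\geq1$. The third column gives degrees or classes.}\label{tab}
\end{table}

\subsection{Types with $p_a(R)=0$.}

\begin{prop}\label{prop:pa0}
If $p_a(R)=0$, then $f$ is as in row $\FZ_2$ or $\FE$ of Table \ref{tab}.
\end{prop}
\begin{proof}
The components of $R$ meet pairwise. So $R$ is a smooth rational curve, or two such curves with intersection number $1$.

Suppose that all $n$ centers lie on $E$. By Lemma \ref{lem:count}(a),(b), each component of $R$ contains exactly one of them and $\Delta=0$. So $Z=\P^2$. If $k$ is the contact at the center on $C_1$, then $k=C_1^2+1$ and $\tau_1=C_1\cdot E-k$. The pair $(\deg C_1,\deg E)$ is $(1,3)$, $(2,3)$ or $(1,4)$. The first two give $\tau_1=1$. The last gives $R=C_1$, $Q_1=[2,2,1]$ and $\tau_1=2$, so $q_1$ has multiplicity $2$. All three are impossible.

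Thus $n=2$ and the node of $R$ is a center $p_2$. The components of $R$ are disjoint on $X$, so $m=2$ and $R=C_1+C_2$. The other center $p_1$ lies on, say, $E\cap C_1$, and attaches to $C_1$ a twig $[(2)_a]$, $a\geq1$. Then $C_1$ is disjoint from $\Delta$, and Lemma \ref{lem:Z}(a) applies to it. Let $\Phi^\pm$ be the halves over $p_2$.

Let $Z=\P^2$. Then $C_1,C_2$ are lines and $E$ is a cubic, so $\tau_1=2$, $k(p_1)=1$ and $\tau_2=3$. The line $C_1$ is touched once at each center, so it is $G^-$ at $p_2$. Lemma \ref{lem:twigs} gives $\Phi^-=[(2)_t,a+2]$, and Lemma \ref{lem:shape}(c) gives $Q_2=[t+2,(2)_{a-1},1]$. This contracts to a smooth point only for $t=0$. We obtain row $\FZ_2$.

Let $Z=\F_2$. Then $C_1\sim H$, $C_2\sim F$ and $E\sim2H$, so $\tau_2=2$. The fiber $C_2$ is touched once, so it is $G^-$ at $p_2$. The curve $C_1$ is touched three times, at least twice at $p_2$, so $k(p_1)=1$ and $\tau_1=3$. As $C_2$ meets $\Delta=[2]$, Lemma \ref{lem:twigs} gives $\Phi^-=[(2)_t,3]$. Then $\Phi^+=[t+2]$ by Lemma \ref{lem:shape}(c), and $t=a$ by Lemma \ref{lem:twigs} applied to $C_1$. We obtain row $\FE$.
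\end{proof}

\subsection{Types with $p_a(R)>0$.}
Assume $p_a(R)>0$. By Riemann--Roch, $|K_Z+R|\neq\emptyset$. The curve $E$ is the pullback of an ample divisor on $Y$, so
\[
E\cdot(K_Z+E)\leq E\cdot(2K_Z+E+R)<0 .
\]
Thus $E$ is smooth and rational. By Lemma \ref{lem:Z}(a) it is a section in $|H|$ on $\F_2$, a conic, or a line.

\begin{prop}\label{prop:I}
If $Z=\F_2$ and $E\sim H$, then $f$ is as in row $\cI$.
\end{prop}
\begin{proof}
We have $R\sim2H+F$, so $H\cdot R=5$, while $H\cdot C_j\geq\tau_j\geq2$. As $b=1$, Lemma \ref{lem:count}(c) gives $m=2$ and $w=1$.

Suppose that $R\neq C_1+C_2$. Then $C_1\sim C_2\sim H$ and the third component is a fiber. It meets $\Delta$, so its intersection with $E$ is not a center. Hence it passes through the point of tangency of $E$ with, say, $C_1$. A general member of the pencil spanned by $E$ and $C_1$ meets $B$ only there and in at most two points of $C_2$, contrary to Lemma \ref{lem:pencil}(b).

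So we may assume that $C_1\sim H+F$ and $C_2\sim H$. The first curve meets $\Delta$, and $C_2\cdot E=2=\tau_2$. Hence no center lies on $E$, and $\tau_1=3$. Since $C_1\cdot C_2=3$, the two centers $p_1,p_2\in C_1\cap C_2$ have contacts $1$ and $2$. The curve $C_2$ is touched three times, so it is $G^-$ at both. The curve $C_1$ is touched five times, so $\eps=1$ at both. Exactly one of the two halves $\Phi^+$ is nonzero, and by Lemma \ref{lem:twigs} it equals $[2,\dots,2,3]$.

If $\Phi^+(p_2)=0$, then $\Phi^-(p_2)=[2,2]$, so $\Phi^-(p_1)=[(2)_t,4]$ by Lemma \ref{lem:twigs}. Lemma \ref{lem:shape}(c) gives $\Phi^+(p_1)=[t+2,2]$, which has the wrong form. Hence $\Phi^+(p_1)=0$ and $\Phi^-(p_1)=[2]$. The form of $\Phi^+(p_2)$ shows that $p_2$ is as in Lemma \ref{lem:shape}(b), with $l=1$ and $t=0$.
\end{proof}

In the two remaining cases we use a fact about conics. If two smooth conics are tangent at two points, then so are their duals. Hence
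\begin{equation}\label{eq:bitangent}
\text{every common tangent of two bitangent conics passes through one of their common points.}
\end{equation}

\begin{prop}\label{prop:H}
If $E$ is a conic, then $f$ is as in row $\cH$.
\end{prop}
\begin{proof}
Here $R$ is a cubic. No smooth branch of $R$ has contact at least $4$ with $E$. Otherwise the pencil spanned by $E$ and twice the tangent line at that point would contradict Lemma \ref{lem:pencil}(b). On $X$ the $n+1$ components of $E+R$ form a tree, so they meet in $n$ points. Adding the centers, we see that $B$ has exactly $2n$ points with two branches.

If $n=1$, the singular point of $R$ is the only center. Then $R$ has contact $6$ with $E$, which was excluded.

If $n=3$, each of the six pairs of components of $B$ meets in one point, so $R$ is a triangle circumscribed about $E$. If its sides are $C_1,C_2,C_3$, then they are touched six times in total. But the vertices are then centers, which gives at least nine by \eqref{eq:touch}. So some side $G$ is not one of the $C_j$. Then $G\cap E$ is a center with $k=2$ and $\Phi^-=[2,2]$. Perform on $Z$ only the blowups over this center. Then $G$ becomes a $(-1)$-curve, so it contains another center, as $G^2\leq-2$ on $X$. The chain $\Phi^-+G=[2,2,1]$ meets the rest of the image of $D$ twice, namely in the other two sides. Contracting it, we get an admissible morphism $X\to\P^2$ with at most two centers. This contradicts the choice of $f$.

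So $n=2$, and $R$ is a conic plus a line. The two conics of $B$ meet in at least two points. By the count above they meet in exactly two, and the line is tangent to both. By Lemma \ref{lem:count}(b), exactly one common point of the conics is a center; call it $p_1$. Thus the conic in $R$ is, say, $C_1$, and it carries a twig $[(2)_a]$, $a\geq1$. By \eqref{eq:bitangent} and Lemma \ref{lem:Z}(b), we have $\tau_1=3$ and $k(p_1)=1$. The point of tangency of $C_1$ with the line is the second center $p_2$. So the line meets $E$ on $X$; it is $C_2$, and $\tau_2=2$.

The line $C_2$ is touched twice, so it is $G^-$ at $p_2$. The conic $C_1$ is touched five times, once at $p_1$, so $\eps=2$ at $p_2$. Hence $p_2$ is as in Lemma \ref{lem:shape}(b), with $l=0$ and $\Phi^+=[t+2]$. Lemma \ref{lem:twigs} gives $t=a$.
\end{proof}

\begin{prop}\label{prop:J}
If $E$ is a line, then $f$ is as in row $\cJ$.
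\end{prop}
\begin{proof}
Here $R$ is a quartic. Suppose that $m=1$. Then each of the $n-1$ components of $R-C_1$ meets $E$ in a center. The arithmetic genus of $R$ is $3$ on $Z$ and $0$ on $X$, so the remaining center lies off $E$ and has contact $3$. By Lemma \ref{lem:shape}, the branches of $R$ are touched there at most $3+5$ times. At the centers on $E$ they are touched $4-\tau_1\leq2$ times in total. Hence $K_X\cdot R\leq K_Z\cdot R+10=-2$. But $K_X\cdot R\geq-1$, since on $X$ the components of $R-C_1$ have self-intersection at most $-2$; a contradiction.

So $m\geq2$. As $\deg C_j\geq\tau_j\geq2$, the divisor $R=C_1+C_2$ consists of two conics tangent to $E$. The two centers $p_1,p_2$ are their common points, and by \eqref{eq:bitangent} the contacts are $1$ and $3$. Say $C_2$ is $G^+$ at $p_2$. Each conic is touched five times. So $C_2$ is $G^-$ at $p_1$, and $\eps=1$ at both centers. Let $U$ and $l$ refer to $p_2$.

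Suppose that $p_2$ is as in Lemma \ref{lem:shape}(b), so $l\geq1$. By Lemma \ref{lem:twigs} applied to $U$, the chain $\Phi^+(p_1)+C_1$ contracts and turns $U$ into a $(-1)$-curve. So $\Phi^+(p_1)=[(2)_l]$. Since $\eps=1$, the last component of this twig is the second exceptional curve over $p_1$. So contracting $A+\Phi^+(p_1)$ leaves only the first one, and $\Phi^-(p_1)=[l+2]$. Then $Q_2=[t+2,2,3,(2)_{l-1},1,l+2]$ contracts to $[t+2,2,2,2]$ and no further; a contradiction.

So $p_2$ is as in Lemma \ref{lem:shape}(a), with halves $[2,2,l+2]$ and $[(2)_l]$. If $l=0$, then $Q_2$ is a chain ending in $C_2$, so $Q_2=[2,\dots,2,1]$ and $q_2$ has multiplicity $\tau_2=2$, which is false. Hence $l\geq1$. Lemmas \ref{lem:twigs} and \ref{lem:shape}(c) give $\Phi^-(p_1)=[(2)_t,l+2]$ and $\Phi^+(p_1)=[t+2,(2)_{l-1}]$. Now $Q_1=[2,2,l+2,1,(2)_{l-1},t+2]$ contracts to $[2,2,2,t+1]$, so $t=0$. This is row $\cJ$ with $a=l$.
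\end{proof}

\subsection{Multiplicity sequences.}\label{sec:mult}
In each row of Table \ref{tab}, the divisor $Q_j$ is $C_j$ together with its pieces. These include $\Delta=[2]$, attached to $C_2$ in row $\FE$ and to $C_1$ in row $\cI$. Each $Q_j$ so described contracts to a smooth point. The multiplicity sequence of $q_j$ is $\tau_j$ times the sequence of multiplicities of a germ transversal to $C_j$, which is as follows.
\[
\begin{array}{l|l@{\qquad\quad}l|l}
Q_j&\text{sequence}&Q_j&\text{sequence}\\ \hline
{[a+2,1,(2)_a]}&(a+1,(1)_{a+1})&[2,2,a+2,1,(2)_a]&((a+1)_3,(1)_{a+1})\\
{[(2)_a,1]}&((1)_{a+1})&Q_2\text{ in row }\cH&((2)_{a+1},1,1,1)\\
{[(2)_a,3,1,2]}&((2)_{a+1},1,1)&Q_2\text{ in row }\cI&(4,2,2,1,1)
\end{array}
\]
The other cusps of $\bar E$ are the singular points of $E\subseteq Z$. There is one ordinary cusp in the first two rows, where $p_a(E)=1$, and none in the others. So each row gives the type named in it. Together with Proposition \ref{prop:m0}, this proves that \eqref{eq:ass} implies Theorem \ref{thm:main}(b).

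\section{Existence and uniqueness}\label{sec:exist}

\subsection{Types $\FZ_2$, $\FE$, $\cH$, $\cI$ and $\cJ$.}

\begin{lem}[The five configurations]\label{lem:conf}
For each row of Table \ref{tab} there is, up to isomorphism, exactly one $(Z,E,C_1,C_2)$ with the listed classes and contacts such that $E$ is rational and unibranch and $B$ has only double points.
\end{lem}
\begin{proof}
We use affine coordinates $(x,y)$. On $\F_2$ they are chosen so that $x$ gives the ruling and the sections in $|H|$ are the graphs $y=g(x)$ with $\deg g\leq2$.

Row $\FZ_2$. The cuspidal cubic is $y=x^3$, and $C_2$ is its only inflectional tangent, $y=0$. After scaling, $C_1$ is the tangent at $(1,1)$.

Row $\FE$. Completing the square, we write $E$ as $y^2=x^3$, with parameterization $(t^2,t^3)$. The only fiber tangent to $E$ at a smooth point is $x=\infty$, so this is $C_2$. For $C_1=\{y=g(x)\}$ we need $g(t^2)-t^3=\lambda(t-t_0)^3(t-t_1)$ with $\lambda t_0\neq0$, and we scale so that $t_0=1$. The coefficients of $t$ and $t^3$ give $t_1=-\frac13$ and $\lambda=\frac38$. Thus $g=\frac18(3x^2+6x-1)$.

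Rows $\cH$ and $\cJ$. Take the first conic to be $y=x^2$, with the point of contact $3$ at the origin and the other common point at infinity. The second conic is $y=x^2+\lambda xy$, and we scale so that $\lambda=1$. The tangent $y=2sx-s^2$ of the first conic is tangent to the second exactly when $s^3(s-4)=0$, and the line at infinity is not. So the line in $B$ is $y=8x-16$.

Row $\cI$. Take $E=\{y=0\}$, meeting $C_2$ at $x=0$ and $C_1$ at $x=\infty$. Then we may write $C_2=\{y=x^2\}$ and $C_1=\{(ux+v)y=1\}$ with $u\neq0$. The polynomial $x^2(ux+v)-1$ must have a double root, which we scale to $1$. Then $(u,v)=(-2,3)$, and the third root is $-\frac12$.
\end{proof}

\begin{prop}\label{prop:five}
Each type in Table \ref{tab} is realized. Two curves of such a type which satisfy \eqref{eq:ass} are projectively equivalent.
\end{prop}
\begin{proof}
Start from the configuration in Lemma \ref{lem:conf}. Each pair of halves in Table \ref{tab} has one of the forms in Lemma \ref{lem:shape}, so it is produced by blowups over $p_i$. These are unique, because each is centered at the intersection of two prescribed curves. Let $D$ be the reduced total transform of $B$ without the last exceptional curves $A_1,A_2$. By \eqref{eq:touch} each $C_j$ becomes a $(-1)$-curve, so $D-E=Q_1+Q_2$ is as in Section \ref{sec:mult}. Since $\#B=\rho(Z)+2$, the Picard rank of the new surface is $\#D$. Contracting $Q_1+Q_2$ therefore yields $\P^2$, and the image of $E$ is a rational cuspidal curve of the required type.

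By Section \ref{sec:types}, every curve of this type satisfying \eqref{eq:ass} arises in this way, and the type determines the row and $a$.
\end{proof}

\subsection{Types $\cQ_3$ and $\cQ_4$.}

\begin{prop}\label{prop:quintics}
The types $\cQ_3$ and $\cQ_4$ are realized. Two curves of such a type which satisfy \eqref{eq:ass} are projectively equivalent.
\end{prop}
\begin{proof}
We keep the notation of Proposition \ref{prop:m0}, and let $t$ be a coordinate on the normalization, with $t=\infty$ at $q_1$.

For $\cQ_4$, take $\ell_1$ as the line at infinity, with $t=0$ at its second point on $\bar E$. In suitable affine coordinates $x=t^2+ut+v/t$ with $v\neq0$, and $y$ is a monic quartic polynomial in $t$ without constant term. The derivatives $x'$ and $y'$ vanish at the three ordinary cusps, so $y'=2t^2x'=4t^3+2ut^2-2v$. The condition $\delta_1\geq3$ says that $y/x^2$ is critical at $t=\infty$, that is, $\frac23u=2u$. So $u=0$, and after scaling
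\[
(x,y)=(t^2+2/t,\ t^4-4t).
\]

For $\cQ_3$, let $t=0$ at $q_2$ and $t=1$ at $q_3$, and put $s=t-1$. The lines $\ell_1,\ell,\ell_2$ are not concurrent and miss $q_3$. Their equations restrict to linear polynomials multiplied by $1,t^2,t^4$, respectively. Since $x=\ell_1/\ell$ and $y=\ell_2/\ell$ are critical at $s=0$, we get
\[
[\ell_1:\ell:\ell_2]=[\,1+(\lambda+2)s\ :\ t^2(1+\lambda s)\ :\ t^4(1+(\lambda-2)s)\,]
\]
for some $\lambda$. Then
\[
\log x=-(2\lambda+1)s^2+2(\lambda+1)^2s^3+\dots,\qquad
\log y=(2\lambda-3)s^2-2(\lambda-1)^2s^3+\dots
\]
We have $\delta_3\geq2$ exactly when the determinant $-8(\lambda^2-\lambda-1)$ of these four coefficients vanishes. Interchanging $q_1$ and $q_2$ replaces $t$ by $1/t$ and $\lambda$ by $1-\lambda$. So the two roots give equivalent curves.

Conversely, each of the two parameterizations is given by three independent forms of degree $5$ without a common zero. As $5$ is prime, it is birational onto a quintic. By construction this quintic has branches with delta invariants at least $3,1,1,1$, respectively $2,2,2$. By the genus formula these values are exact, the branches lie at distinct points, and there are no other singularities or branches through these points. The cusp with delta invariant $3$ has multiplicity $2$ by construction. So the types are $\cQ_4$ and $\cQ_3$.
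\end{proof}

\subsection{The Kodaira--Iitaka dimensions and the end of the proof.}\label{sec:kappa}

\begin{prop}[The listed types satisfy the assumptions]\label{prop:converse}
Every curve of a type listed in Definition \ref{def:types} satisfies \eqref{eq:ass}.
\end{prop}
\begin{proof}
\emph{Log general type.} Put $d=\deg\bar E$ and $M=\sum(\mu-1)$, where $\mu$ runs through all terms of all multiplicity sequences. Let $\sigma$ be the number of blowups in $\tilde X\to\P^2$ centered at a node of the exceptional divisor. Let $T_1,\dots,T_r$ be the $(-2)$-curves which are tips of $\tilde D$. These numbers depend only on the type:
\[
\begin{array}{c|ccccccc}
&\cQ_3&\cQ_4&\FZ_2(a+3)&\FE(a+4)&\cH(a+2)&\cI&\cJ(a+1)\\ \hline
d&5&5&2a+5&3a+7&3a+7&14&4a+5\\
M&6&6&5a+5&8a+10&8a+10&29&10a+6\\
\sigma&3&4&a+4&a+5&a+4&6&2a+2\\
r&6&5&5&6&5&6&5
\end{array}
\]
Blowing up a point of multiplicity $\nu$ of the reduced boundary adds $\nu-2$ to $K\cdot(K+D)$. Hence $K_{\tilde X}\cdot(K_{\tilde X}+\tilde D)=9-3d+M+\sigma-c$, which is $0$ in every column. As $\tilde D$ is a rational tree, $(K_{\tilde X}+\tilde D)^2=-2$. So $P=K_{\tilde X}+\tilde D-\frac12\sum T_i$ satisfies $P^2=\frac r2-2>0$. Its degree on the pullback of a line is $d-3>0$. Thus $P$ is big, and so is $K_{\tilde X}+\tilde D$.

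\emph{Negativity.} It suffices to find a nef divisor $N$ on $X$ with $N\cdot(2K_X+D)<0$. For the quintics take a line. For a curve constructed in Proposition \ref{prop:five} take $N=f^*E$; indeed, $E\cdot(2K_Z+B)<0$ in each row. This $N$ is effective and supported on $D+A_1+A_2$, and it equals $E$ for $\cI$ and $\cJ$. An effective divisor is nef once it is nonnegative on its own components. So the same combination works for every curve of the same type, provided that for $\FZ_2$, $\FE$ and $\cH$ we find disjoint $(-1)$-curves $A_1,A_2$ meeting $D$ as in Table \ref{tab}. That is, $A_1$ should join $E$ to the second exceptional curve over $q_1$, and $A_2$ should join the first exceptional curves over $q_1$ and $q_2$. For these three types, the first two multiplicities of $q_1$ add up to $d-1$, and the multiplicities of $q_1$ and $q_2$ add up to $d$. By B\'ezout's theorem, the proper transforms of the tangent line at $q_1$ and of the line $q_1q_2$ are as required.

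\emph{No $\C^{**}$-fibration.} We check that our types are not in the list of Theorem \ref{thm:quoted}(d). The only type there with $c\geq3$ is $\FZ_1$. It has two cusps of multiplicity $2$ and a third with a one-term sequence, unlike any of ours. For $\cH$, $\cI$ and $\cJ$, each cusp has at least two Puiseux pairs, its multiplicities greater than $1$ have a common factor, and $E^2\leq-3$ on $\tilde X$. The first property fails for $\mathcal A$, $\mathcal C$, $\mathcal D$, $\mathcal G$, the second for $\mathcal B$, and the third for $\mathcal E$, $\mathcal F$. The types $\mathcal{OR}_i$ are unicuspidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If \eqref{eq:neg} holds and $S$ has no $\C^{**}$-fibration, then (b) holds by Section \ref{sec:types}. Conversely, (b) implies \eqref{eq:neg} by Proposition \ref{prop:converse}. In case (a), the fibration extends to a $\P^1$-fibration after blowups on $\tilde D$. On that surface $2K+D$ has degree $-1$ on a general fiber, so \eqref{eq:neg} holds again. Existence and uniqueness follow from Theorem \ref{thm:quoted}(d) in case (a), and from Propositions \ref{prop:five}, \ref{prop:quintics} and \ref{prop:converse} in case (b).
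\end{proof}

\end{document}
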